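\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ddc}{dd^c}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lim}{\operatorname*{Lim}}
\newcommand{\Eint}{\mathbf{E}\!\int}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\title[Balanced correspondences in higher dimension]{Dynamics of balanced holomorphic correspondences in higher dimension}
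\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic correspondence on a compact K\"ahler manifold of any dimension. We assume that $f$ is balanced, so that all its dynamical degrees are equal, and that it is not weakly modular. We prove that the backward orbit of every point outside a pluripolar set equidistributes, in the Ces\`aro sense, towards an invariant measure with no mass on pluripolar sets. On $\P^k$, under a proximality condition, no averaging is needed and the limit is one canonical measure. On $\P^2$ this condition always holds for $f$ or for $f^{-1}$. The spectral gap used on Riemann surfaces is replaced by a strict decrease of Monge--Amp\`ere energy.
\end{abstract}

\maketitle

\section{Introduction and Main results}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $k$ with $\int_X\omega^k=1$. A \emph{holomorphic correspondence} $f$ on $X$ consists of a compact normal complex space $Y$ of pure dimension $k$, possibly disconnected, and two finite holomorphic maps $p_1,p_2:Y\to X$. It is the multi-valued map $x\mapsto p_2(p_1^{-1}(x))$, and it acts on measures and functions by $f^*=(p_1)_*p_2^*$ and $f_*=(p_2)_*p_1^*$. Exchanging $p_1$ and $p_2$ gives $f^{-1}$. When $f$ is given by a graph in $X\times X$, we take for $Y$ its normalization, with components repeated according to their multiplicities.

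The dynamical degrees $d_0,\dots,d_k$ are the growth rates of $(f^n)^*$ on the spaces $H^{p,p}(X)$. When $d_k>d_{k-1}$, Dinh and Sibony \cite{DS06} constructed an equilibrium measure, which describes the pre-images of the points outside a pluripolar set. Green currents have also been constructed in the presence of a gap between consecutive degrees \cite{LV}.

This paper is about the case where there is no gap at all. We call $f$ \textbf{balanced} if
$$p_1^*\omega-p_2^*\omega=\ddc c$$
for a continuous function $c$ on $Y$. Then $p_1$ and $p_2$ have the same degree $d$, and $d_0=\dots=d_k=d$. By the Hodge index theorem, the converse holds when $X=\P^k$ and $Y$ is irreducible. Examples are $p_2\circ p_1^{-1}$ for two endomorphisms of $\P^k$ of the same degree, and more generally any two finite projections of a projective variety to $\P^k$ given by the same line bundle.

For $k=1$, correspondences with equal degrees were studied by Dinh, Kaufmann and Wu \cite{DKW}. They introduced weak modularity and, in its absence, obtained canonical invariant measures with exponentially fast convergence; see also \cite{Luo,Mat}. They pointed out that their definition can be formulated in any dimension with positive closed currents. For $k\ge2$, the equidistribution theorems we know of concern homogeneous situations: Hecke correspondences \cite{CO,COU} and products of random matrices \cite{Fur,GR,BQ14}.

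We follow the suggestion of \cite{DKW}. A positive current $R$ on $Y$ is said to be the \emph{pull-back} by $p_i$ of a current $R_i$ on $X$ if
\begin{equation}\label{e:trace}
(p_i)_*(\chi R)=\big((p_i)_*\chi\big)R_i\qquad\text{for every continuous function $\chi$ on $Y$.}
\end{equation}
We call $f$ \textbf{weakly modular} if, for some $1\le p\le k$, a non-zero positive closed $(p,p)$-current on $Y$ is a pull-back by both $p_1$ and $p_2$. For $p=k$ this is the condition of \cite{DKW}, written on the normalization. The other bidegrees serve to exclude, for instance, an attracting invariant hypersurface. Below, $\Capa$ is the Monge--Amp\`ere capacity.

\begin{theorem}\label{t:main}
Let $f$ be a balanced, non weakly modular correspondence of degree $d$ on a compact K\"ahler manifold $X$. For every point $a$ outside a pluripolar set, the limit
$$\mu_a:=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}d^{-n}(f^n)^*\delta_a$$
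exists and satisfies $f^*\mu_a=d\,\mu_a$. Moreover, there are constants $C,\theta>0$ independent of $a$ such that $\mu_a(K)\le C\,\Capa(K)^\theta$ for all Borel sets $K$. In particular, $\mu_a$ has no mass on pluripolar sets.
\end{theorem}

Integrating in $a$, we see that the Ces\`aro means of $d^{-n}(f^n)^*\nu$ converge for every probability measure $\nu$ with no mass on pluripolar sets. The same theorem applies to $f^{-1}$.

The iterate $f^n$ is given by a space $Y_n$ and two maps $\tau_n,\tau_0$, which play the roles of $p_1,p_2$. It is balanced, with $\tau_n^*\omega-\tau_0^*\omega=\ddc c_n$. We call $f$ \textbf{proximal} if
$$\limsup_{n\to\infty}\frac{e_n}{n}>0,\qquad\text{where}\qquad e_n:=d^{-n}\int_{Y_n}dc_n\wedge d^cc_n\wedge\tau_0^*\omega^{k-1}.$$
For random matrices, this means that the two largest Lyapunov exponents are distinct.

\begin{theorem}\label{t:equi}
Let $f$ be a balanced, non weakly modular and proximal correspondence of degree $d$ on $\P^k$. There is a probability measure $\mu^+$ such that
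$$d^{-n}(f^n)^*\delta_a\longrightarrow\mu^+\qquad\text{for every $a$ outside a pluripolar set.}$$
Hence $d^{-n}(f^n)^*\alpha\to(\int\alpha)\,\mu^+$ for every smooth $(k,k)$-form $\alpha$. The measure $\mu^+$ is mixing, and it is the only probability measure with no mass on pluripolar sets such that $f^*\mu^+=d\,\mu^+$.
\end{theorem}

Proximality is automatic when $k=1$. In dimension $2$ we have the following.

\begin{corollary}\label{c:surface}
Let $f$ be a balanced, non weakly modular correspondence on $\P^2$. Then the conclusion of Theorem \ref{t:equi} holds for at least one of $f$ and $f^{-1}$. In particular, it holds for $f$ when $f=f^{-1}$.
\end{corollary}

Section \ref{s:ex} gives a criterion for proximality which involves only one iterate. It shows that Theorem \ref{t:equi} applies to an open set of pairs of endomorphisms of $\P^k$ of any large degree, and to correspondences containing any prescribed balanced correspondence.

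The proof in \cite{DKW} rests on a spectral gap on $W^{1,2}$, hence on the conformal invariance of the Dirichlet integral, which fails for $k\ge2$. We work instead with Monge--Amp\`ere energies. By concavity, averaging a potential over the inverse branches increases its energy by at most a constant. If a large energy does not drop, we extract a current which makes $f$ weakly modular. This scheme is modelled on the analysis in \cite{DKW} of the equality case of the Cauchy--Schwarz inequality. The new difficulty is to find the bidegree in which the current appears. The outcome is a maximal inequality for the capacity, Proposition \ref{p:max}. No hypothesis on the critical set is used, and we never construct inverse branches on fixed balls.

Our results fall short of the one-dimensional ones in three respects. We get no speed of convergence, and the exceptional set is only shown to be pluripolar. We also do not know whether proximality can be removed from Theorem \ref{t:equi}.

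\section{Preliminary results}\label{s:prelim}

From now on $f$ is balanced. Constants $C$ and bounds $O(\cdot)$ depend only on $X,\omega,f$ and $c$, unless stated otherwise. We write $\PSH$ for the set of $\omega$-plurisubharmonic functions and $\omega_\phi:=\omega+\ddc\phi$. We say that $\phi\in\PSH$ is \emph{normalized} if $\max\phi=0$. Normalized functions form a compact subset of $L^1$. ``Quasi-everywhere'' (q.e.) means outside a pluripolar set. Our references for pluripotential theory are \cite{BT,GZ05,GZ17}.

\subsection*{Iterates and the transfer operator}
Let $Y_n$ be the normalization of the space of paths $(y_1,\dots,y_n)\in Y^n$ with $p_1(y_l)=p_2(y_{l+1})$. Put $\tau_0:=p_2(y_1)$ and $\tau_l:=p_1(y_l)$. These are finite maps $Y_n\to X$ of degree $d^n$, and $(\tau_0,\dots,\tau_n)$ is a backward orbit of $f$. Define
$$\omega_l:=\tau_l^*\omega,\qquad c_n:=c(y_1)+\dots+c(y_n).$$
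Then $\ddc c_n=\omega_n-\omega_0$ and $|c_n|\le Cn$, and $c_n$ is smooth on any desingularization. Objects on $Y_n$ are also viewed on $Y_M$ for $M\ge n$. We write $\Eint$ for $d^{-n}\int_{Y_n}$.

Let $\mathbf P_x$ be the uniform probability on $\tau_0^{-1}(x)$, counted with multiplicities, and let $\mathbf E_x$ be the corresponding expectation. With $\Lambda:=d^{-1}f_*$ we have
$$\Lambda^n\varphi(x)=\mathbf E_x(\varphi\circ\tau_n)=\lp d^{-n}(f^n)^*\delta_x,\varphi\rp .$$
Define also
$$u_n(x):=\mathbf E_x\,c_n,\qquad s_n:=\int_Xu_n\,\omega^k,\qquad \Lc\phi:=\Lambda\phi+u_1,$$
so that $\Lc^n\phi=\Lambda^n\phi+u_n$. The function $\Lc\phi$ is the average of $p_1^*\phi+c$ on the fibers of $p_2$. Hence $\Lc$ preserves $\PSH$, and $u_n=\Lc^n0$ is a continuous element of $\PSH$. It also follows that $f$ maps pluripolar sets to pluripolar sets.

\subsection*{Integration by parts}
A current on $Y_n$ is \emph{admissible} if it equals $\omega_0+\ddc v$ for a bounded $\omega_0$-psh function $v$. Examples are $\omega_l$ and $\tau_l^*\omega_\phi$ for bounded $\phi\in\PSH$. As $\tau_0$ is finite, $Y_n$ also carries an admissible K\"ahler form $\Omega=\omega_0+\ddc v$ with $v$ smooth \cite{Var}. We wedge admissible currents and integrate by parts in the sense of Bedford--Taylor, on a desingularization. The products have no mass on proper analytic subsets, and a product of $k$ admissible currents has mass $1$ for $\Eint$.

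Let $\Xi$ be a product of $k-1$ admissible currents, and put $\|h\|_\Xi^2:=\Eint dh\wedge d^ch\wedge\Xi$. Suppose that $h,w$ are bounded and that each of $\ddc h,\ddc w$ is a difference of two admissible currents. Then
\begin{equation}\label{e:ibp}
\|h\|^2_\Xi\le2\|h\|_\infty,\qquad\Big|\Eint h\,\ddc w\wedge\Xi\Big|\le\min\big(2\|w\|_\infty,\ \|h\|_\Xi\|w\|_\Xi\big).
\end{equation}
If $\Xi$ is a product of $j$ admissible currents, $\Psi$ is a smooth form of degree $2(k-j)-1$ and $g$ is bounded, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
\Big|\Eint g\,dh\wedge\Xi\wedge\Psi\Big|\le C_\Psi\,\|h\|_{\Xi\wedge\Omega^{k-j-1}}\Big(\Eint g^2\,\Xi\wedge\Omega^{k-j}\Big)^{1/2}.
\end{equation}
The same holds with $d^ch$ in place of $dh$.

By \eqref{e:ibp}, for bounded $\phi\in\PSH$ we have $\Eint(p_1^*\phi)\,\omega_0^k=\int\phi\,\omega^k+O(1)$. Therefore
\begin{equation}\label{e:max}
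|\max\Lc\phi-\max\phi|\le C.
\end{equation}

\subsection*{Capacity and depth}
Recall that $\Capa(K)$ is the supremum of $\omega_h^k(K)$ over the functions $h\in\PSH$ with $-1\le h\le0$. It is subadditive and outer regular, and it vanishes exactly on pluripolar sets. Functions in $\PSH$ are quasi-continuous, and $\Capa(\phi<-t)\le C/t$ when $\phi$ is normalized.

We say that a set $K$ \emph{has depth $t$} if some normalized $\phi\in\PSH$ satisfies $\phi\le-t$ on $K$. Part (a) of the next lemma is the Alexander--Taylor inequality \cite{AT,GZ05}. Part (b) is a standard use of the comparison principle.

\begin{lemma}\label{l:depth}
Let $O\subset X$ be a non-empty open set.
\begin{enumerate}
\item[(a)] If $\Capa(O)<1$, then $O$ has depth $\Capa(O)^{-1/k}$.
\item[(b)] Suppose that $O=\{\psi<-s\}$ with $\psi\in\PSH$ bounded and normalized, and that $\omega_\psi^k(\psi<-s/2)\le m<1$. Then $O$ has depth $\frac s2m^{-1/k}$.
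\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset O$ be compact with non-empty interior. Let $V$ be the upper semicontinuous regularization of $\sup\{\phi\in\PSH:\phi\le0\text{ on }K\}$. Put $M:=\max V$ and $\phi_K:=V-M$. By \cite{GZ05}, we have $-M\le\phi_K\le0$, the equality $\phi_K=-M$ holds q.e.\ on $K$, and $\omega_{\phi_K}^k$ is carried by $K$. So $\omega^k_{\delta\phi_K}(K)\ge\delta^k$ for $0<\delta\le1$.

In case (a), take $\delta=\min(1,1/M)$. We get $\delta^k\le\Capa(O)$, hence $M\ge\Capa(O)^{-1/k}$. In case (b), take $\delta=\min(1,s/2M)$. Up to a pluripolar set,
$$K\subset\{\psi<\delta\phi_K-s/2\}\subset\{\psi<-s/2\}.$$
The comparison principle gives $\delta^k\le m$, hence $M\ge\frac s2m^{-1/k}$. To conclude, let $K$ exhaust $O$ and take a limit in $L^1$ of the functions $\phi_K$.
\end{proof}

The following fact goes back to Cegrell \cite{Ceg}.

\begin{lemma}\label{l:cegrell}
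Suppose that $v_m\to v$ in $L^1$, with $v_m,v\in\PSH$. If a finite measure $\nu$ has no mass on pluripolar sets, then $v_m\to v$ in $\nu$-measure.
\end{lemma}

\begin{proof}
Replacing $v_m$ by $\max(v_m,-t)$, we can assume that the sequence is uniformly bounded. Let $v'$ be a weak limit value of $(v_m)$ in $L^2(\nu)$. Some convex combinations $v'_m$ of the tails of the sequence converge to $v'$ $\nu$-almost everywhere. They also converge to $v$ in $L^1$, so $\limsup v'_m=v$ q.e. Thus $v'=v$ and $\lp\nu,v_m\rp\to\lp\nu,v\rp$. Since $\limsup v_m\le v$, the convergence holds in $L^1(\nu)$.
\end{proof}

\section{Non weakly modular correspondences}\label{s:nwm}

In this section, $X$ is any compact K\"ahler manifold and $f$ is not weakly modular.

\subsection*{Decrease of the energy}
For bounded $\phi\in\PSH$ and $1\le j\le k$, consider the Aubin--Mabuchi energies (see \cite{BBGZ}) and their total defect:
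$$E_j(\phi):=\frac1{j+1}\sum_{i=0}^j\int_X\phi\,\omega_\phi^i\wedge\omega^{k-i},\qquad F(\phi):=\sum_{j=1}^k\big(\max\phi-E_j(\phi)\big).$$
Adding a constant to $\phi$ does not change $F(\phi)$. If $\phi$ is normalized, the numbers $M_j(\phi):=\int|\phi|\,\omega_\phi^j\wedge\omega^{k-j}$ increase with $j$, by Stokes' formula. Hence
\begin{equation}\label{e:FM}
M_0(\phi)\le C,\qquad \frac{M_k(\phi)}{k+1}\le F(\phi)\le kM_k(\phi)\le k\osc\phi .
\end{equation}
The next proposition is our substitute for the spectral gap.

\begin{proposition}\label{p:drop}
Put $\eps:=4^{-k-1}$. If $t$ is large enough, every $\phi\in\PSH$ with $\osc\phi\le t$ satisfies
$$F(\Lc\phi)\ge t^{1-\eps}\quad\Longrightarrow\quad F(\Lc\phi)\le F(\phi)-t^\eps .$$
\end{proposition}

On $Y=Y_1$ we have $\omega_0=p_2^*\omega$ and $\omega_1=p_1^*\omega$. We will use the notation
$$a:=p_1^*\phi+c,\qquad b:=p_2^*(\Lc\phi),\qquad h:=a-b,\qquad\alpha:=p_1^*\omega_\phi,\qquad\beta:=p_2^*\omega_{\Lc\phi}.$$
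Thus $\alpha=\omega_0+\ddc a$ and $\beta=\omega_0+\ddc b$.

\begin{lemma}\label{l:concave}
For every bounded $\phi\in\PSH$,
$$F(\Lc\phi)\le F(\phi)-\frac1{k+1}\sum_{i+l\le k-1}\|h\|^2_{\alpha^i\wedge\beta^l\wedge\omega_0^{k-1-i-l}}+C.$$
\end{lemma}

\begin{proof}
Define $E_j$ on $Y$ by the same formula as on $X$, using $\omega_0$ and $\Eint$. Then $E_j(b)=E_j(\Lc\phi)$. By \eqref{e:ibp}, we can replace $\omega_0$ by $\omega_1$ in each term of $E_j(a)$ with a bounded error. So $E_j(a)=E_j(\phi)+O(1)$.

We have the usual cocycle formula
$$E_j(a)-E_j(b)=\frac1{j+1}\sum_{i=0}^j\Eint h\,\alpha^i\wedge\beta^{j-i}\wedge\omega_0^{k-j}.$$
The term $i=0$ vanishes, because $(p_2)_*h=0$ and $\beta^j\wedge\omega_0^{k-j}$ is a pull-back by $p_2$. In the other terms we substitute $\alpha=\beta+\ddc h$, one factor at a time. This gives
\begin{equation}\label{e:concave}
E_j(b)-E_j(a)=\sum_{i=0}^{j-1}\frac{j-i}{j+1}\,\|h\|^2_{\alpha^i\wedge\beta^{j-1-i}\wedge\omega_0^{k-j}}.
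\end{equation}
It remains to sum over $j$ and to use \eqref{e:max}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{p:drop}]
Suppose that the implication fails along a sequence $t\to\infty$, for some normalized functions $\phi=\phi_t$. We will show that $f$ is weakly modular. Put $\psi:=\Lc\phi-\max\Lc\phi$ and $M_j:=M_j(\psi)$. By \eqref{e:max}, we can subtract a bounded constant from $b$ and assume from now on that $b=p_2^*\psi$.

\smallskip
\emph{Step 1: three estimates.} Let $\Xi$ be any product of $k-1$ currents among $\alpha,\beta,\omega_0,\Omega$. We claim that
\begin{equation}\label{e:h}
\|h\|_\Xi^2\le Ct^\eps,\qquad\|a\|_\Xi^2+\|b\|_\Xi^2\le Ct.
\end{equation}
The second bound follows from \eqref{e:ibp}. When $\Omega$ does not occur, the first one follows from Lemma \ref{l:concave}. Replacing a factor $\omega_0$ by $\Omega=\omega_0+\ddc v$ adds a term
$$\Eint dh\wedge d^ch\wedge\ddc v\wedge\Xi'=-\Eint v\,(\alpha-\beta)^2\wedge\Xi'=O(1),$$
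where $\Xi'$ is the product of the remaining factors. This proves the claim.

Put $\rho:=t^{(1+\eps)/2}$. In the integral below, we replace $\Omega$ by $\omega_0$ and $\alpha$ by $\beta$, one factor at a time. By \eqref{e:ibp} and \eqref{e:h},
\begin{equation}\label{e:b}
\Eint|b|\,\alpha^i\wedge\beta^l\wedge\Omega^{k-i-l}=M_{i+l}+O(\rho).
\end{equation}
Next, the function $H:=\sqrt{1+h^2}$ satisfies $\|H\|_\Xi\le\|h\|_\Xi$. Moreover $\Eint H\omega_0^k\le C$, because $\phi$ and $\psi$ are normalized. Replacing $\alpha$ and $\Omega$ by $\omega_0$ in the same way, we obtain
\begin{equation}\label{e:absh}
\Eint|h|\,\alpha^j\wedge\Omega^{k-j}\le C\rho\qquad(0\le j\le k).
\end{equation}

\emph{Step 2: choice of the bidegree.} Put $\eps_j:=4^{-j-1}$, so that $\eps_k=\eps$. By \eqref{e:FM}, the inequality $M_j\ge t^{1-\eps_j}/k$ holds for $j=k$, and it fails for $j=0$ when $t$ is large. After extracting a subsequence, there is a fixed $j\in\{1,\dots,k\}$ with
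\begin{equation}\label{e:level}
M_j\ge t^{1-\eps_j}/k,\qquad M_{j-1}\le t^{1-4\eps_j}.
\end{equation}
Note that $\rho\le t^{1-4\eps_j}$, so $\rho=o(M_j)$. Consider the positive currents on $Y$
$$R_t':=M_j^{-1}\,p_1^*\big(|\phi|\,\omega_\phi^j\big),\qquad R_t:=M_j^{-1}\,p_2^*\big(|\psi|\,\omega_\psi^j\big)=-M_j^{-1}\,b\,\beta^j.$$
By \eqref{e:b}, we can assume that $R_t$ converges to a non-zero positive current $R$. By \eqref{e:cs} and \eqref{e:h}, the pairing of $db\wedge\beta^j$ with a fixed test form is $O(\sqrt t)=o(M_j)$. So $R$ is closed.

\smallskip
\emph{Step 3: $R_t'$ also tends to $R$.} We have $R'_t=M_j^{-1}(c-a)\alpha^j$, and $c$ is bounded. So it is enough to show that $a\alpha^j-b\beta^j$ is $o(M_j)$ when tested against a fixed smooth form $\Phi$. Write
$$a\,\alpha^j-b\,\beta^j=h\,\alpha^j+\sum_{i=0}^{j-1}b\,\ddc h\wedge\Xi_i,\qquad\Xi_i:=\alpha^i\wedge\beta^{j-1-i}.$$
The first term contributes $O(\rho)$ by \eqref{e:absh}. For the other ones, Stokes' formula gives
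$$\Big|\Eint b\,\ddc h\wedge\Xi_i\wedge\Phi\Big|\le\Big|\Eint db\wedge d^ch\wedge\Xi_i\wedge\Phi\Big|+\Big|\Eint b\,d^ch\wedge\Xi_i\wedge d\Phi\Big|.$$
The first integral on the right is $O(\rho)$ by \eqref{e:h}. For the second one, we use \eqref{e:cs}, the bound $b^2\le Ct|b|$, and then \eqref{e:b} and \eqref{e:level}. Up to a constant depending on $\Phi$, it is at most
$$t^{\eps/2}\big(t\,(M_{j-1}+\rho)\big)^{1/2}\le2\,t^{1+\eps/2-2\eps_j}=o(M_j).$$

The currents $R'_t$ and $R_t$ satisfy \eqref{e:trace} for $p_1$ and $p_2$ respectively, since they have no mass on proper analytic subsets. The functions $(p_i)_*\chi$ are continuous, so these identities pass to the limit. Hence $R$ is a pull-back by both maps. This is the desired contradiction.
\end{proof}

\subsection*{A maximal inequality}
We now show that backward orbits do not linger in sets of small capacity.

\begin{proposition}\label{p:max}
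There are constants $C,\theta>0$ such that, for every open set $O\subset X$,
$$\limsup_{n\to\infty}\Lambda^n\one_O\le C\,\Capa(O)^\theta\qquad\text{quasi-everywhere.}$$
\end{proposition}

Put $\sigma:=\eps/(k+2)$ and $\ell_t:=\lceil kt^{1-\eps}\rceil$.

\begin{lemma}\label{l:step}
Let $t$ be large enough, let $K$ be an open set of depth $t$, and let $\ell_t\le\ell\le3\ell_t$. There is an open set $K'$ of depth $2t$ such that
$$\Lambda^\ell\one_K\le Ct^{-\sigma}+\one_{K'}.$$
\end{lemma}

\begin{proof}
Choose a normalized $\phi\in\PSH$ with $\phi\le-t$ on $K$. Replacing it by $\max(\phi,-t)$, we can assume that $\osc\phi\le t$. Since $\ell=o(t)$, we have $\osc\Lc^l\phi\le2t$ for $l\le\ell$.

Suppose that $F(\Lc^\ell\phi)\ge(2t)^{1-\eps}$. Applying Proposition \ref{p:drop} to $\Lc^{\ell-1}\phi,\dots,\Lc\phi,\phi$ in turn, we get $F(\phi)\ge\ell(2t)^\eps>kt$. This contradicts \eqref{e:FM}. So the function $\psi:=\Lc^\ell\phi-\max\Lc^\ell\phi$ satisfies $M_k(\psi)\le Ct^{1-\eps}$.

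Put $s:=t^{1-\sigma}$ and $K':=\{\psi<-s\}$. Then $\omega_\psi^k(\psi<-s/2)\le Ct^{\sigma-\eps}$. By Lemma \ref{l:depth}(b), the set $K'$ has depth $C^{-1}t^{1-\sigma+(\eps-\sigma)/k}=C^{-1}t^{1+\sigma/k}$, which exceeds $2t$.

Finally, $|\psi-\Lambda^\ell\phi|\le C\ell$ by \eqref{e:max}. Outside $K'$, we therefore have
$$\Lambda^\ell\one_K\le-t^{-1}\Lambda^\ell\phi\le t^{-1}(s+C\ell)\le Ct^{-\sigma}.$$
On $K'$, we simply use $\Lambda^\ell\one_K\le1$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{p:max}]
We can assume that $\Capa(O)$ is small and positive. By Lemma \ref{l:depth}(a), $O$ has depth $t:=\Capa(O)^{-1/k}$. Put $t_i:=2^it$, and observe that $\ell_{t_{i+1}}\le2\ell_{t_i}$. Consequently, every $n\ge\ell_t$ can be written as
$$n=\ell_{t_0}+\dots+\ell_{t_{j-1}}+\ell\qquad\text{with}\quad j\ge0,\quad\ell_{t_j}\le\ell\le3\ell_{t_j}.$$
In particular, $n\le Ct_j^{1-\eps}$. We apply Lemma \ref{l:step} $j+1$ times and sum the errors $Ct_i^{-\sigma}$. This gives
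$$\Lambda^n\one_O\le Ct^{-\sigma}+\one_{K_n},$$
where $K_n$ has depth $r_n:=C^{-1}n^{1/(1-\eps)}$.

Choose normalized functions $\phi_n$ with $\phi_n\le-r_n$ on $K_n$. Since $\sum1/r_n<\infty$, the series $\sum\phi_n/r_n$ defines a quasi-psh function. It equals $-\infty$ at each point which belongs to infinitely many $K_n$. The proposition follows with $\theta=\sigma/k$.
\end{proof}

\subsection*{Construction of the measures $\mu_a$}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Put $A_m:=\frac1m\sum_{n<m}\Lambda^n$. Let $\varphi$ be a smooth function, scaled so that $\varphi\in\PSH$ and $|\varphi|\le1$. Then $A_m\varphi=v_m-w_m$, where
$$v_m:=\frac1m\sum_{n<m}(\Lc^n\varphi-s_n),\qquad w_m:=\frac1m\sum_{n<m}(u_n-s_n).$$
These functions belong to $\PSH$ and have bounded means. Along a subsequence, they converge in $L^1$ to some $v,w\in\PSH$. The function $\varphi^*:=v-w$ is defined q.e., is quasi-continuous, and is bounded by $1$.

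By Lemma \ref{l:cegrell}, along the subsequence, $A_m\varphi\to\varphi^*$ in $L^1(\nu)$ for every $\nu$ with no mass on pluripolar sets. This class of measures is preserved by $f^*$, and $\Lambda A_m\varphi-A_m\varphi\to0$ uniformly. So $\Lambda\varphi^*=\varphi^*$ almost everywhere for each such $\nu$, and hence q.e. It follows that $\Lambda^n\varphi^*=\varphi^*$ q.e.\ for all $n$.

Let $\mathcal M$ be the compact set of positive measures $\nu$ with $\nu\le\Capa$. By quasi-continuity, the functions $\nu\mapsto\lp\nu,|A_m\varphi-\varphi^*|\rp$ are continuous on $\mathcal M$. They are uniformly bounded and tend to $0$ pointwise along the subsequence. By Mazur's lemma, some convex combinations of them tend to $0$ uniformly on $\mathcal M$. So, given $\eta>0$, there are a finite convex combination $g$ of the functions $A_m\varphi$ and an open set $O$ such that
$$\Capa(O)\le\eta,\qquad|g-\varphi^*|\le\eta\ \text{ outside }O.$$
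Now $A_N(\varphi-g)\to0$ uniformly. Therefore Proposition \ref{p:max} gives
$$\limsup_{N\to\infty}|A_N\varphi-\varphi^*|=\limsup_{N\to\infty}|A_N(g-\varphi^*)|\le\eta+C\eta^\theta\qquad\text{q.e.}$$
Thus $A_N\varphi$ converges q.e. Using a countable dense family of test functions, we obtain the limit $\mu_a$ for quasi-every $a$. It is clearly invariant.

Finally, apply Proposition \ref{p:max} to all finite unions $O$ of elements of a countable basis of the topology. For $a$ outside one pluripolar set, we get $\mu_a(O)\le C\,\Capa(O)^\theta$ for all these $O$. The inequality extends to open sets by monotonicity, and to Borel sets by outer regularity.
\end{proof}

\section{Equidistribution of pre-images}\label{s:equi}

Let now $X=\P^k$, with the Fubini--Study form, and let $f$ be as in Theorem \ref{t:equi}. We will show that $c_n/n$ is close to a constant $\lambda$ on most branches. On the other hand, proximality forces the measure $\omega_n\wedge\omega_0^{k-1}$, which controls the derivative of $\tau_n$, to live on branches where $c_n/n$ is smaller.

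\subsection*{A law of large numbers}
We have $u_{n+m}=u_n+\Lambda^nu_m$, so the sequence $\max u_n$ is subadditive. Put
$$\lambda:=\lim_{n\to\infty}\frac{\max u_n}n=\inf_{n\ge1}\frac{\max u_n}{n}.$$
Since $u_n\in\PSH$, we have $s_n=\max u_n+O(1)$, and so $s_n/n\to\lambda$.

\begin{lemma}\label{l:lln}
Let $\eta>0$. For $n$ large, $\mathbf P_x(|c_n/n-\lambda|>\eta)\le\eta$ for all $x$ outside a set of capacity at most $\eta$.
\end{lemma}

\begin{proof}
Fix $m$ and cut a path of length $n$ into blocks of length $m$. Given the past, the expected contribution of a block to $c_n$ is at most $\max u_m$. Subtracting these conditional expectations leaves a martingale with bounded increments. So $\mathbf E_x(c_n-\frac nm\max u_m)^+=O_m(\sqrt n)$, uniformly in $x$. As $m$ is arbitrary, $\mathbf E_x(c_n-n\lambda)^+=o(n)$ uniformly. Hence
$$\mathbf E_x|c_n-n\lambda|=2\,\mathbf E_x(c_n-n\lambda)^++n\lambda-u_n(x)\le o(n)+\max u_n-u_n(x).$$
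The last difference is at most $\sqrt n$ outside a set of capacity $O(1/\sqrt n)$.
\end{proof}

\subsection*{Typical branches carry no area}
Put $\gamma:=\limsup e_n/n$. It is positive by hypothesis and finite by \eqref{e:ibp}. Fix a smooth function $\chi:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,\lambda-\gamma/2]$ and to $1$ on $[\lambda-\gamma/4,\infty)$. By Lemma \ref{l:lln}, we can choose an increasing sequence $n_l\ge4^l$ such that $e_{n_l}/n_l\to\gamma$ and
\begin{equation}\label{e:nl}
\mathbf P_x\big(\chi(c_{n_l}/n_l)\ne1\big)\le2^{-l}\quad\text{outside a set of capacity at most }2^{-l}.
\end{equation}
On $Y_M$, define
$$W_{i,M}:=\prod_{l\ge i,\ n_l\le M}\chi(c_{n_l}/n_l),\qquad q_{i,M}:=\Eint W_{i,M}\,\omega_M\wedge\omega_0^{k-1}.$$
By \eqref{e:ibp}, for any product $\Xi$ of $k-1$ admissible currents,
\begin{equation}\label{e:W}
\|W_{i,M}\|_\Xi\le C\sum_{l\ge i}n_l^{-1}\|c_{n_l}\|_\Xi\le C\sum_{l\ge i}n_l^{-1/2}\le C2^{-i}.
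\end{equation}

\begin{proposition}\label{p:area}
For every $i$, we have $\liminf_{M\to\infty}q_{i,M}=0$.
\end{proposition}

\begin{proof}
Let $\Lim_M$ denote the limit of the Ces\`aro means along a fixed free ultrafilter. The numbers $q_i:=\Lim_Mq_{i,M}$ increase with $i$ to a limit $q\le1$. It is enough to show that $q=0$.

\smallskip
\emph{Step 1: a dominating current.} Put $T_M:=\omega+\ddc u_M=d^{-M}(\tau_0)_*\omega_M$ and $T:=\Lim_MT_M$. Then $T=\omega+\ddc G_T$, where $G_T$ has mean zero and is the limit in $L^1$ of a subsequence of $\frac1N\sum_{M<N}(u_M-s_M)$. The measure $\mu_n:=d^{-n}(f^n)^*\omega^k$ is absolutely continuous, and $\lp\mu_n,u_M\rp=s_{n+M}-s_n$. By Fatou's lemma,
\begin{equation}\label{e:GT}
\lp\mu_n,G_T\rp\ge\lim_{N\to\infty}\frac1N\sum_{M<N}(s_{n+M}-s_M)-s_n=n\lambda-s_n=o(n).
\end{equation}

\emph{Step 2: a closed current made of typical branches.} Fix $i$ and put $n:=n_i$. For $j>i$ and $M\ge n$, consider on $Y_M$ the weight
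$$W'_{j,M}:=\prod_{l\ge j,\ n_l\le M}\chi\big((c_{n_l}-c_n)/n_l\big).$$
It differs from $W_{j,M}$ by $O(n4^{-j})$, and it satisfies the bound \eqref{e:W} with $j$ in place of $i$. Let $\widehat\Theta_{j,M}$ be $d^{n-M}$ times the push-forward of $W'_{j,M}\,\omega_M$ to $Y_n$. Since $W'_{j,M}\,\omega_M$ depends only on $(y_{n+1},\dots,y_M)$, we have
$$\widehat\Theta_{j,M}=\tau_n^*\Theta_{j,M}$$
for an $L^1$ form $\Theta_{j,M}$ on $\P^k$ with $0\le\Theta_{j,M}\le T_{M-n}$.

Take $\Lim_M$, and then let $j\to\infty$ along a subsequence. We obtain positive currents $\widehat R$ on $Y_n$ and $R\le T$ on $\P^k$. We apply the inequality \eqref{e:cs} on $Y_M$, with the K\"ahler form and the test form taken from $Y_n$. Together with \eqref{e:W}, it shows that $d\widehat\Theta_{j,M}$ is $O(2^{-j})$ on each test form, uniformly in $M$. So $\widehat R$ and $R$ are closed. Since $\chi(c_n/n)W_{j,M}\ge W_{i,M}$, we also have
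\begin{equation}\label{e:masses}
\Eint\widehat R\wedge\omega_0^{k-1}=q,\qquad\Eint\chi(c_n/n)\,\widehat R\wedge\omega_0^{k-1}\ge q_i.
\end{equation}

We claim that $\widehat R=\tau_n^*R$, where the pull-back is defined by local potentials. The identity \eqref{e:trace} for $\tau_n$ passes to the limit. It shows that the two currents agree where $\tau_n$ is a covering. So their difference is a combination of divisors. Near a generic point of such a divisor $D$, the map $\tau_n$ reads $(z_1^m,z_2,\dots,z_k)$. By \eqref{e:trace}, the coefficient of $\widehat R$ along $D$ is $m$ times that of $R$ along $\tau_n(D)$. The same is true of $\tau_n^*R$, which proves the claim.

\smallskip
\emph{Step 3: two estimates for one integral.} By the claim and \eqref{e:masses}, we have $R=q\,\omega+\ddc G$ with $\max G=0$. Since $T-R$ is positive, $G_T-G$ is $\omega$-psh with bounded mean. Hence $G\ge G_T-C$. Observe that $\Eint c_n\,\omega_n\wedge\omega_0^{k-1}=s_n-e_n$. Integrating by parts and using $G\le0$ and \eqref{e:GT}, we get
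\begin{align*}
\Eint c_n\,\widehat R\wedge\omega_0^{k-1}&=q\,(s_n-e_n)+\Eint(G\circ\tau_n)\,(\omega_n-\omega_0)\wedge\omega_0^{k-1}\\
&\le q\,(s_n-e_n)-\lp\mu_n,G\rp\\
&\le q\,n(\lambda-\gamma)+o(n).
\end{align*}
On the other hand, $c_n\ge n(\lambda-\gamma/2)-Cn\big(1-\chi(c_n/n)\big)$. By \eqref{e:masses}, the same integral is at least
$$q\,n(\lambda-\gamma/2)-Cn(q-q_i).$$
Divide by $n=n_i$ and let $i\to\infty$. We obtain $q\gamma/2\le0$, so $q=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:equi}]
Let $\varphi$ be smooth, with $|\varphi|\le1$ and $d\varphi\wedge d^c\varphi\le\omega$. Fix $i$. By Proposition \ref{p:area}, we can choose $N$ with $q_{i,N}\le2^{-i}$. Put
$$W:=W_{i,N},\qquad P(x):=\mathbf E_x(1-W),\qquad g:=\Lambda^N\varphi-\kappa,$$
where $\kappa$ is the mean of $\Lambda^N\varphi$ for $\omega^k$. We first show that $g$ is small in capacity.

Let $h\in\PSH$ be smooth with $-1\le h\le0$, and let $S:=\omega_h^j\wedge\omega^{k-1-j}$ with $0\le j\le k-1$. We view $h$ and $S$ on $Y_N$ through $\tau_0$. In $\Eint W\omega_N\wedge S$, replace the factors $\omega_h$ by $\omega$ one at a time, integrating by parts. By \eqref{e:W} and \eqref{e:ibp},
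\begin{equation}\label{e:good}
\Eint W\,\omega_N\wedge S\le q_{i,N}+C2^{-i}\le C2^{-i}.
\end{equation}
We have $dh\wedge d^ch\le\omega+\frac12\ddc(1+h)^2$, so the measure $dh\wedge d^ch\wedge S$ is bounded by $C\,\Capa$. By \eqref{e:nl}, $P\le2^{1-i}$ outside a set of capacity at most $2^{1-i}$. Therefore
\begin{equation}\label{e:bad}
\int P\,dh\wedge d^ch\wedge S\le C2^{-i},\qquad\int P\,\omega^k\le C2^{-i}.
\end{equation}

The form $dg$ is the average of $d(\varphi\circ\tau_N)$ over the fibers of $\tau_0$. Split this average using $1=W+(1-W)$, and apply the Cauchy--Schwarz inequality to each part. This gives
$$\Big|\int g\,dg\wedge d^ch\wedge S\Big|\le2\|h\|_S\Big(\Eint W\omega_N\wedge S\Big)^{1/2}+2\Big(\int P\,dh\wedge d^ch\wedge S\Big)^{1/2}.$$
By \eqref{e:good} and \eqref{e:bad}, the right-hand side is at most $C2^{-i/2}$. The same splitting gives $\|dg\|_{L^1}\le C2^{-i/2}$. By Poincar\'e's inequality, $\int g^2\omega^k\le2\int|g|\,\omega^k\le C2^{-i/2}$. Hence
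$$\int g^2\,\omega_h^k=\int g^2\,\omega^k-2\sum_{j=0}^{k-1}\int g\,dg\wedge d^ch\wedge\omega_h^j\wedge\omega^{k-1-j}\le C2^{-i/2}.$$
Since $g$ is continuous, this estimate extends by regularization to all $h\in\PSH$ with $-1\le h\le0$.

Let $\eta>0$. For $i$ large, the open set $\{|g|>\eta\}$ thus has capacity at most $\eta$. By Proposition \ref{p:max},
$$\limsup_{n\to\infty}|\Lambda^{n+N}\varphi-\kappa|=\limsup_{n\to\infty}|\Lambda^ng|\le\eta+C\eta^\theta\qquad\text{q.e.}$$
As $\eta$ is arbitrary, $\Lambda^n\varphi$ converges q.e.\ to a constant. Using a countable dense family of functions $\varphi$, we obtain the measure $\mu^+$ and the convergence in the theorem.

By Theorem \ref{t:main}, $\mu^+$ is invariant and has no mass on pluripolar sets. By dominated convergence, $d^{-n}(f^n)^*\nu\to\mu^+$ for every probability measure $\nu$ with no mass on pluripolar sets. This gives the uniqueness and the statement on smooth forms. It also gives mixing, that is,
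$$\lp\mu^+,\psi\,\Lambda^n\varphi\rp\longrightarrow\lp\mu^+,\psi\rp\lp\mu^+,\varphi\rp$$
for all continuous functions $\varphi$ and $\psi$.
\end{proof}

\subsection*{Dimension two}
The next result is an analogue of Furstenberg's theorem \cite{Fur} on the positivity of the top Lyapunov exponent.

\begin{proposition}\label{p:furst}
Let $f$ be balanced and not weakly modular. There is $\delta>0$ such that
$$\sum_{j=0}^{k-1}\Eint dc_n\wedge d^cc_n\wedge\omega_n^j\wedge\omega_0^{k-1-j}\ge\delta n\qquad\text{for all }n.$$
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{l:concave}. For a smooth function $\Phi$ on $Y$, Stokes' formula gives
$$\Big|\Eint\Phi\,(\alpha^k-\beta^k)\Big|\le C_\Phi\sum_{i=0}^{k-1}\|h\|_{\alpha^i\wedge\beta^{k-1-i}}.$$
Suppose that the last sum tends to $0$ along a sequence of functions $\phi$. Then $\alpha^k$ and $\beta^k$ have a common limit value, and this measure makes $f$ weakly modular. So the right-hand side of \eqref{e:concave}, for $j=k$, is at least a constant $\delta>0$.

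Define $E_k$ on $Y_n$ as in the proof of Lemma \ref{l:concave}. The cocycle formula gives the exact identities $E_k(a)=E_k(\phi)+E_k(c)$ and $E_k(c_n)=nE_k(c)$. Thus $E_k(\Lc\phi)\ge E_k(\phi)+E_k(c)+\delta$, and by induction $E_k(u_n)\ge E_k(c_n)+\delta n$. Since $E_k(u_n)\le s_n$, we get
$$\delta n\le\Eint c_n\,\omega_0^k-E_k(c_n)=\sum_{j=0}^{k-1}\frac{k-j}{k+1}\,\|c_n\|^2_{\omega_n^j\wedge\omega_0^{k-1-j}}.$$
The proposition follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:surface}]
For $k=2$, the two terms of the sum in Proposition \ref{p:furst} are $e_n(f)$ and $e_n(f^{-1})$. So $f$ or $f^{-1}$ is proximal. Both are balanced and not weakly modular, and we apply Theorem \ref{t:equi}.
\end{proof}

For $k=1$ the sum reduces to $e_n(f)$, so $f$ is always proximal.

\section{Examples}\label{s:ex}

Let $X=\P^k$ with $k\ge2$. Proximality can be detected on a single iterate.

\begin{proposition}\label{p:crit}
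There is a constant $C_k$, depending only on $k$, such that a balanced correspondence on $\P^k$ is proximal as soon as
\begin{equation}\label{e:crit}
e_m>2\osc u_m+C_k\qquad\text{for some }m\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Define the $L^1$ forms
$$\Theta_m:=d^{-m}(\tau_0)_*\big(c_m(\omega_m+\omega_0)\big),\qquad S_n:=d^{-n}(\tau_n)_*\omega_0^{k-1},$$
and put $H_m:=\int\Theta_m\wedge\omega^{k-1}=2s_m-e_m$. Stokes' formula on $Y_{n+m}$ gives
$$H_{n+m}=H_n+\int\Theta_m\wedge S_n.$$
We also have $\ddc\Theta_m=d^{-m}(\tau_0)_*\omega_m^2-\omega^2\ge-\omega^2$.

By \cite[Section 2.3]{DS09}, a smooth positive closed $(k-1,k-1)$-form $S$ of mass $1$ can be written as $\omega^{k-1}+\ddc U$, with $U$ smooth, negative and of mass at most $C_k$. It follows that $\int\Theta_m\wedge S\le H_m+C_k$. The same bound holds for $S=S_n$. To see this, regularize $S_n$ and apply Fatou's lemma to the positive form $\Theta_m+Cm(T_m+\omega)$, using that $\int T_m\wedge S_n=1$.

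Thus $H_{rm}\le r(H_m+C_k)$. Since $s_{rm}\ge r\min u_m$, we obtain
$$e_{rm}=2s_{rm}-H_{rm}\ge r\,(e_m-2\osc u_m-C_k).\qedhere$$
\end{proof}

\begin{example}[Random matrices]\label{ex:lin}
Suppose that the branches of $f^{-1}$ are automorphisms $g_0,\dots,g_r$ of $\P^k$. On the component of $Y_n$ given by a word $w$, we have $c_n(x)=\log(\|wx\|/\|x\|)$. Let $a_1\ge a_2$ be the two largest singular values of $w$. Averaging over projective lines shows that this component has energy $\log(a_1/a_2)+O(1)$. So $e_n/n$ tends to the difference of the two largest Lyapunov exponents.

If the $g_i$ generate a dense subgroup of $\mathrm{PGL}_{k+1}(\mathbb C)$, this difference is positive \cite{GR,GM}. Moreover $\osc u_n=o(n)$ by Furstenberg's theorem, see \cite{BQ16}. So \eqref{e:crit} holds for large $m$.
\end{example}

\begin{example}[Prescribed components]
Let $f_0$ be any balanced correspondence on $\P^k$. Let $g_0=\mathrm{id},g_1,\dots,g_r$ generate a dense subgroup of $\mathrm{PGL}_{k+1}(\mathbb C)$. For $N\ge1$, put
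$$f:=f_0+N(g_0^{-1}+\dots+g_r^{-1}).$$
If $f$ were weakly modular, the linear components would give a non-zero positive closed $(p,p)$-current, with $p\ge1$, invariant under all automorphisms. There is no such current, because unitary invariance forces it to be a multiple of $\omega^p$. So Theorem \ref{t:main} applies for all $N$. As $N\to\infty$, the quantities $u_m$ and $e_m$ converge to those of Example \ref{ex:lin}. So Theorem \ref{t:equi} applies for large $N$.
\end{example}

\begin{example}[Irreducible graphs]
Take $Y=\P^k$, and let $p_1,p_2$ be endomorphisms of the same algebraic degree $D$. The weakly modular pairs form a closed set. Indeed, currents of mass $1$ on $Y$ form a compact set, and \eqref{e:trace} passes to the limit. Condition \eqref{e:crit} is open, since $u_m$ and the cycle $Y_m$ depend continuously on $(p_1,p_2)$. We show that for every large $D$ some pair is not weakly modular and satisfies \eqref{e:crit}. Theorem \ref{t:equi} then applies to all pairs near it.

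Let $p_2:=[z_0^D:\dots:z_k^D]$, with Galois group $A$, and let $p_1:=p_2\circ g$ for a generic automorphism $g$. Let $E_{jl}$ be the elementary matrices and put $Z:=g^{-1}(iE_{00})g$. Since $g$ is generic, $Z_{jl}Z_{lj}\notin\mathbb R$ for $j\ne l$. The real Lie algebra generated by $Z$ and the $iE_{jj}$ contains
$$Z_{jl}E_{jl}+Z_{lj}E_{lj}\qquad\text{and}\qquad iZ_{jl}E_{jl}-iZ_{lj}E_{lj}.$$
Their bracket shows that it contains $E_{jj}-E_{ll}$. So it contains all root spaces and equals $\mathfrak{pgl}_{k+1}(\mathbb C)$. In a connected semisimple Lie group, elements close enough to the identity generate a dense subgroup if their logarithms generate the Lie algebra \cite[Theorem 2.1]{BG}. Hence $A$ and $g^{-1}Ag$ generate a dense subgroup when $D$ is large.

A positive closed current which is a pull-back by $p_2$ is invariant under $A$. One checks this on each orbit of the diagonal torus, where $p_2$ is a covering. Likewise, a pull-back by $p_1$ is invariant under $g^{-1}Ag$. So $f$ is not weakly modular. Finally, the backward orbits of $f$ lift by $p_2$ to the linear random walk with steps in $gA$. By \eqref{e:ibp}, both $e_m$ and $\osc u_m$ are equal, up to errors bounded in $m$, to $D$ times the corresponding quantities for this walk. So \eqref{e:crit} follows from Example \ref{ex:lin}.
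\end{example}

\end{document}
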